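\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\bf\LARGE Averaging over decoy databases\\[4pt]
does not control the false discovery rate}

\vspace*{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
If target--decoy competition is repeated with several decoy databases and the counts are averaged, is the false discovery rate (FDR) still controlled? Averaged target--decoy competition (aTDC) was proposed to make peptide identification less dependent on the draw of the decoys, and its validity has been supported by experiments but not by a proof. We show that the answer is no. For every number of decoys larger than one, every level $\alpha<1/2$ and every bounded correction to the decoy count, there is a model with independent scores in which the FDR exceeds $\alpha$. We also determine the size of the violation. When the number of discoveries grows, the worst-case FDR over all models and numbers of decoys is exactly $\kappa\alpha$, where $\kappa=\max_{0<x\le1/2}x/\{-\log(1-x)-x^2\}\approx1.14$. With the usual $+1$ correction, the FDR is at most $3.5\alpha$ at every sample size. Finally, one extra term in the estimate of the number of false discoveries removes the factor $\kappa$. The upper bounds follow from masking the identity of each target and unmasking the scores from the top down.
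\end{abstract}

\section{Introduction}

Target--decoy competition (TDC) is the standard approach to error control in tandem mass spectrometry \cite{elias2007}. Every spectrum is scored against a database of real peptides, the targets, and against a database of artificial ones, the decoys. An incorrect match is equally likely to come from either database, so the number of decoy wins estimates the number of false target wins. Adding one to this count gives FDR control in finite samples \cite{barber2015,he2015}. The same principle underlies the knockoff filter.

Decoys are often drawn at random, and two draws can give noticeably different lists of discoveries. Keich and Noble \cite{keich2017} therefore proposed to run the competition against several decoy databases and to average the numbers of target wins and of decoy wins. The method was developed further by Keich, Tamura and Noble \cite{keich2019}. Their evidence for FDR control is empirical, and to our knowledge neither a proof nor a counterexample has been given.

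This paper shows that aTDC does not control the FDR, and finds the worst-case inflation for long lists of discoveries. We start with an example in which the averaged counts are exactly right and the reported list is not.

\subsection{An illustrative example}\label{sec:example}

Take ten decoys per spectrum and fix a score threshold. Suppose that there are $8800$ incorrect matches, and that each has exactly two of its eleven scores above the threshold. Replace all counts by their expectations. The target is then the best score for $800$ of these spectra, the second best for another $800$, and below the threshold for the remaining $7200$. Averaged over the ten competitions, they contribute
\[
800+0.9\cdot800=1520\ \text{target wins}\qquad\text{and}\qquad0.1\cdot800+0.2\cdot7200=1520\ \text{decoy wins}.
\]
Now add, at higher scores, $100$ correct matches that each lose two competitions and $29200$ correct matches that lose none. The averages become $30800$ target wins and $1540$ decoy wins, so the estimated FDR is $5\%$.

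There are $30900$ targets above the threshold. To report $30800$ of them, aTDC drops the $100$ that lost most often, and all of these are correct matches. The list thus contains $1600$ false discoveries, or about $5.2\%$. Multiplying all counts by a large number leaves the gap unchanged, so adding a constant to the decoy count cannot close it.

\subsection{Problem setup}\label{sec:setup}

There are $n$ hypotheses and $d\ge1$ decoy databases. Hypothesis $i$ has a target score $Z_i$ and decoy scores $Z_i^1,\dots,Z_i^d$, and all scores are almost surely distinct. Define its \emph{rank} and its \emph{loss fraction} by
\[
r_i:=|\{j:Z_i^j>Z_i\}|,\qquad p_i:=r_i/d .
\]
Let $\cH_0$ be the set of true nulls (incorrect matches). Let $\mathcal G$ be the $\sigma$-field generated by all scores of the non-nulls and by the \emph{unordered} set of $d+1$ scores of each null. We assume throughout that
\begin{equation}\label{eq:assume}
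\text{given $\mathcal G$, the ranks $(r_i)_{i\in\cH_0}$ are independent and uniform on $\{0,\dots,d\}$.}
\end{equation}
This holds if the hypotheses are independent and the scores of each null are exchangeable. The score distribution may vary from one null to another, as it does for uncalibrated scores. By a \emph{model} we mean any choice of $n$, $d$, $\cH_0$ and a joint law satisfying \eqref{eq:assume}.

At a threshold $\rho$, the average numbers of target wins and decoy wins are $T(\rho)=\sum_iT_i(\rho)$ and $D(\rho)=\sum_iD_i(\rho)$, where
\[
T_i(\rho):=(1-p_i)\one\{Z_i\ge\rho\},\qquad
D_i(\rho):=\frac1d\,|\{j:Z_i^j>Z_i,\ Z_i^j\ge\rho\}| .
\]
Let $k_i(\rho)$ be the number of scores of hypothesis $i$ that are at least $\rho$. Then $Z_i\ge\rho$ if and only if $r_i<k_i(\rho)$, and $D_i(\rho)=\min\{r_i,k_i(\rho)\}/d$. Hence every null satisfies
\begin{equation}\label{eq:unbiased}
\E[T_i(\rho)\mid\mathcal G]=\E[D_i(\rho)\mid\mathcal G]=\frac1{d+1}\sum_{r<k_i(\rho)}\Big(1-\frac rd\Big),
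\end{equation}
which is the reason for averaging.

An average count does not say which hypotheses to report. A \emph{filter} is any rule that selects, at each target score $\rho$, a list $\cR(\rho)\subseteq\{i:Z_i\ge\rho\}$ whose size is within one of $T(\rho)$. Algorithm~\ref{alg:atdc} gives our formalization of the procedure of \cite{keich2017,keich2019}. We call its step~2 the \emph{worst-first filter}.

\begin{algorithm}[h]
\caption{Averaged target--decoy competition (aTDC).}\label{alg:atdc}
\begin{algorithmic}
\STATE {\bfseries Input:} Target and decoy scores, level $\alpha$, offset $b\ge0$ (usually $b=1$).
\STATE {\bfseries Procedure:}
\STATE 1. Start with an empty list, and visit the hypotheses in decreasing order of their target scores.
\STATE 2. On visiting $i$, add it to the list. If the list now has more than $\lfloor T(Z_i)+1/2\rfloor$ members, permanently remove a member with the largest loss fraction, breaking ties in any way. Call the resulting list $\cR(Z_i)$.
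\STATE 3. Say that a target score $\rho$ \emph{qualifies} if $b+D(\rho)\le\alpha|\cR(\rho)|$.
\STATE 4. Report $\cR=\cR(\tau)$, where $\tau$ is the lowest qualifying score, or $\cR=\emptyset$ if there is none.
\end{algorithmic}
\end{algorithm}

The false discovery proportion and the false discovery rate are
\[
\FDP:=\frac{|\cR\cap\cH_0|}{\max\{|\cR|,1\}},\qquad\FDR:=\E[\FDP].
\]
When $d=1$ and $b=1$, Algorithm~\ref{alg:atdc} is ordinary TDC and $\FDR\le\alpha$ \cite{barber2015,he2015}. The question is whether this remains true for $d\ge2$.

\subsection{Related problem: error control with several decoys}

\subsubsection{A single competition among all scores}
Gimenez and Zou \cite{gimenez2019} and Emery et al.\ \cite{emery2020} reduce the $d+1$ scores of a hypothesis to one label and one ordering score, in such a way that the label of a null is independent of its ordering score. They then obtain finite-sample FDR control from Selective SeqStep+ \cite{barber2015}. These results do not cover aTDC, in which a hypothesis enters the estimate at up to $d+1$ different thresholds and with fractional weights.

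\subsubsection{Other forms of averaging}
Ren and Barber \cite{ren2024} stabilize knockoffs by averaging e-values, each computed with its own threshold. Their procedure controls the FDR, but it does not aim to reproduce the average number of target wins. Barber and Samworth \cite{barber2025} show that the Benjamini--Hochberg procedure loses a constant factor when independent null $p$-values are valid only on average. Their setting is different, but heterogeneity among the nulls plays a similar role in our Theorem~\ref{thm:fail}.

\subsection{An overview of our argument}

We find two separate reasons for the failure of aTDC.
\begin{enumerate}
\item \textbf{The threshold.} Identity \eqref{eq:unbiased} concerns a fixed threshold. When $d\ge2$ and the nulls are heterogeneous, the data-dependent threshold $\tau$ can favor places where $D$ underestimates the false target wins. The effect is small, but no choice of filter avoids it.
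\item \textbf{The filter.} Removals that are caused by the losses of nulls can fall on non-nulls, as in Section~\ref{sec:example}. This effect persists for long lists and accounts for the constant $\kappa$.
\end{enumerate}
To bound both effects, we mask which score of each null is its target, and unmask the scores one at a time from the top. This yields a supermartingale that controls all thresholds simultaneously. A deterministic inequality for the worst-first filter then limits how many removals the non-nulls can absorb.

\subsubsection{Related work in testing}
The use of hidden exchangeable labels and optional stopping for FDR control is due to Barber and Cand\`es \cite{barber2015}, and the language of masking to Lei and Fithian \cite{lei2018}. Katsevich and Sabatti \cite{katsevich2019} bound the FDR through a supremum over thresholds when optional stopping is unavailable. Katsevich and Ramdas \cite{katsevich2020} derive linear envelopes for the number of false discoveries from exponential supermartingales. Our Lemma~\ref{lem:unmask} adapts their construction to hypotheses that are revealed in several steps.

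\subsubsection{Paper outline}
Section~\ref{sec:fail} gives the counterexample for arbitrary filters. Section~\ref{sec:size} bounds the violation and identifies the sharp constant. Section~\ref{sec:fix} presents the corrected estimate, and Section~\ref{sec:summary} concludes. The proofs are in Appendices~\ref{app:upper} and~\ref{app:lower}.

\section{Failure of FDR control with two or more decoys}\label{sec:fail}

Our first result does not depend on how the filter is implemented, how $T$ is rounded, or how the offset is chosen.

\begin{theorem}\label{thm:fail}
Let $d\ge2$, $\alpha\in(0,1/2)$ and $B\ge0$. There is a model in which all scores are independent, the $d+1$ scores of each null are identically distributed, and each non-null beats all of its decoys, with the following property. For every filter and every offset in $[0,B]$, even one that depends on the data and on the threshold, steps 3--4 of Algorithm~\ref{alg:atdc} give $\FDR>\alpha$.
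\end{theorem}

The proof is in Appendix~\ref{app:fail}, and the idea is as follows. The procedure chooses its threshold by looking at $D-\alpha T$, while the error of its estimate is the null part of $T-D$. Consider the covariance of these two quantities per expected decoy win. It is about $-\alpha-1/d$ for a null whose scores are rarely above the threshold. It is $-(1+\alpha)(d+2)/(3d)$ for a null whose scores are always above it. The difference is
\begin{equation}\label{eq:gap}
\frac{(d-1)(1-2\alpha)}{3d},
\end{equation}
which vanishes for a single decoy. We place nulls of the second kind below nulls of the first kind, and arrange for the lower group to be included about half of the time. When \eqref{eq:gap} is positive, the lower group tends to be included when it raises the FDP.

The excess in this construction is small. In the next section we ask how large it can be in general.

\section{The size of the violation}\label{sec:size}

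\subsection{A bound for every filter}

With the usual offset, averaging loses at most a constant factor (proof in Appendix~\ref{app:any}).

\begin{theorem}\label{thm:any}
For every model, every filter and every $\alpha\in(0,1)$, steps 3--4 of Algorithm~\ref{alg:atdc} with $b=1$ give $\FDR\le3.5\,\alpha$.
\end{theorem}

\subsection{The sharp constant for the worst-first filter}

Define
\begin{equation}\label{eq:kappa}
\phi(p):=1-p+\frac{p^2}{1-p}=\frac1{1-p}-2p,\qquad
\kappa:=\max_{0<x\le1/2}\frac{x}{\int_0^x\phi(p)\,dp}=\max_{0<x\le1/2}\frac{x}{-\log(1-x)-x^2}.
\end{equation}
The function $\phi$ is convex, and $2\sqrt2-2\le\phi<1$ on $(0,1/2)$, so $1<\kappa<1.21$. Numerically, $\kappa\approx1.1404$, and the maximum is attained near $x=0.41$.

\begin{theorem}\label{thm:upper}
Consider Algorithm~\ref{alg:atdc} in any model, and let $0<\epsilon\le3/4$. If $b\ge1$, then
\begin{equation}\label{eq:upper1}
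\FDR\le\alpha\Big\{\kappa+\epsilon+\frac6{\epsilon b}\,e^{-\epsilon(b-1)/6}\Big\}.
\end{equation}
For every $b\ge0$ and $K\ge1$,
\begin{equation}\label{eq:upper2}
\FDR\le(\kappa+\epsilon)\alpha+\frac{\kappa+6/\epsilon}K+\PP(0<|\cR|<K).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $\alpha\in(0,1/2)$, $b\ge0$ and $\eta>0$. For every sufficiently large $d$, there is a sequence of models with $d$ decoys along which Algorithm~\ref{alg:atdc} has $|\cR|\to\infty$ in probability and $\liminf\FDR\ge(\kappa-\eta)\alpha$. In these models the hypotheses are independent, and every non-null beats more than half of its decoys.
\end{theorem}

The two theorems are proved in Appendices~\ref{app:sharp} and~\ref{app:construct}. Letting $K\to\infty$ and then $\epsilon\to0$ in \eqref{eq:upper2}, and taking $\epsilon=6(\log b)/b$ in \eqref{eq:upper1} for large $b$, we obtain the following.

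\begin{corollary}\label{cor:sharp}
Fix $\alpha\in(0,1/2)$.
\begin{enumerate}
\item[(a)] For any fixed offset, the supremum of $\limsup\FDR$ over all sequences of models with $|\cR|\to\infty$ in probability equals $\kappa\alpha$.
\item[(b)] As $b\to\infty$, the supremum of $\FDR/\alpha$ over all models lies between $\kappa$ and $\kappa+O\{(\log b)/b\}$.
\end{enumerate}
\end{corollary}

The function $\phi$ has a simple interpretation. By \eqref{eq:unbiased}, each null target with loss fraction $p$ is accompanied by $1-p$ decoy wins on average. It also forces the filter to make $p$ removals. For the null to survive, these removals must fall on hypotheses whose loss fraction is at least $p$. Such a hypothesis absorbs at most $1-p$ removals beyond those it causes itself, and it brings at least $p$ decoy wins. So the least cost of keeping the null is $1-p+p\cdot p/(1-p)=\phi(p)$ decoy wins. Null loss fractions above a threshold are uniform on an interval $[0,x]$, which leads to \eqref{eq:kappa}.

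\begin{remark}
The violation does not need many decoys. With $d=10$ and $k=4$, the construction in Appendix~\ref{app:construct} gives a limiting inflation factor above $1.07$.
\end{remark}

\section{A corrected estimate}\label{sec:fix}

A reported null counts as one false discovery but as only $1-p_i$ target wins. This suggests adding the missing $p_i$ to the estimate. We replace the condition in step~3 by
\begin{equation}\label{eq:fix}
b+D(\rho)+\sum_{i\in\cR(\rho)}p_i\le\alpha|\cR(\rho)| .
\end{equation}
When $d=1$, the worst-first filter keeps only hypotheses with $p_i=0$, so ordinary TDC is unchanged. The guarantee below holds however the threshold and the list are chosen (proof in Appendix~\ref{app:fix}).

\begin{theorem}\label{thm:fix}
In any model, let $\rho$ and $\cR=\cR(\rho)\subseteq\{i:Z_i\ge\rho\}$ be arbitrary functions of the data such that \eqref{eq:fix} holds whenever $\cR\ne\emptyset$. Then for $b>0$, $0<\epsilon\le1$ and $K\ge1$,
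\[
\FDR\le\alpha\Big\{1+\epsilon+\frac6{\epsilon b}\,e^{-\epsilon b/6}\Big\}
\qquad\text{and}\qquad
\FDR\le(1+\epsilon)\alpha+\frac6{\epsilon K}+\PP(0<|\cR|<K).
\]
In particular, $\limsup\FDR\le\alpha$ whenever $|\cR|\to\infty$ in probability.
\end{theorem}

\begin{remark}
Dividing the level by the factor in braces gives FDR control at every sample size. That factor can be made $1+O\{(\log b)/b\}$. For the uncorrected estimate, Corollary~\ref{cor:sharp} shows that no offset brings the necessary factor below $\kappa$.
\end{remark}

\section{Summary}\label{sec:summary}

Averaged target--decoy competition does not inherit the FDR guarantee of a single competition. Our findings are:
\begin{itemize}
\item control fails for every $d\ge2$ and $\alpha<1/2$, whatever the filter and the bounded offset (Section~\ref{sec:fail});
\item for long lists, the worst-case inflation of the worst-first filter is exactly $\kappa\approx1.14$ (Section~\ref{sec:size});
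\item charging each reported hypothesis its loss fraction removes this inflation (Section~\ref{sec:fix}).
\end{itemize}
We have not determined the exact finite-sample constant for $b=1$, which lies between $\kappa$ and $3.5$. Our lower bounds come from constructed models, and they do not say how large the violation is on real spectra. The upper bounds show that it is moderate whenever \eqref{eq:assume} holds and the list is long, which is consistent with the good behavior reported in experiments.

\appendix

\section{Proof of error bounds}\label{app:upper}

All upper bounds rest on one maximal inequality. For a function $h:[0,1]\to[0,1]$ and a constant $c>0$, put
\[
\xi(k,r):=h(r/d)\one\{r<k\}-c\,\frac{\min\{r,k\}}d,\qquad 0\le k\le d+1,\quad 0\le r\le d,
\]
and
\[
Y(h,c):=\sup_\rho\sum_{i\in\cH_0}\big[h(p_i)\one\{Z_i\ge\rho\}-cD_i(\rho)\big]=\sup_\rho\sum_{i\in\cH_0}\xi\big(k_i(\rho),r_i\big)\ \ge0 .
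\]

\begin{lemma}\label{lem:unmask}
Suppose that $\theta>0$ satisfies
\begin{equation}\label{eq:mgf}
\frac1{d+1}\sum_{r=0}^de^{\theta\xi(k,r)}\le1\qquad\text{for all }k=0,\dots,d+1 .
\end{equation}
Then $\PP\{Y(h,c)\ge y\}\le e^{-\theta y}$ for all $y\ge0$.
\end{lemma}

\begin{proof}
Let $v_r:=\exp[\theta\{h(r/d)-cr/d\}]$, so that $e^{\theta\xi(k,r)}=v_r$ whenever $r<k$. For $0\le k\le d$, let
\[
w_k:=\frac{d+1-\sum_{r<k}v_r}{d+1-k}.
\]
Condition \eqref{eq:mgf} for $k\le d$ says that $w_k\ge e^{-\theta ck/d}$, and for $k=d+1$ it says that $w_d\ge v_d$. Define $L(k,r):=v_r$ if $r<k$, and $L(k,r):=w_k$ otherwise. Then $L(0,r)=1$ and $L(k,r)\ge e^{\theta\xi(k,r)}$.

Condition on $\mathcal G$. Visit the scores of the nulls in decreasing order, and at each visit reveal whether the score is a target. Consider the product of $L(k_i,r_i)$ over $i\in\cH_0$, where $k_i$ counts the visited scores of $i$. This product is a function of what has been revealed.

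Suppose that the next score is the $(k+1)$st largest of null $i$. If the target of $i$ has already been found, the product does not change. Otherwise, by \eqref{eq:assume}, this score is the target with conditional probability $1/(d+1-k)$. For $k<d$, the factor $w_k$ is therefore replaced by one with conditional mean
\[
\frac{v_k+(d-k)w_{k+1}}{d+1-k}=w_k .
\]
For $k=d$, it is replaced by $v_d\le w_d$. The product is thus a nonnegative supermartingale that starts at one, and its maximum is at least $e^{\theta Y(h,c)}$. By Ville's inequality, such a process reaches $e^{\theta y}$ with probability at most $e^{-\theta y}$.
\end{proof}

\begin{lemma}\label{lem:drift}
Let $c_0>0$ and $\epsilon>0$ satisfy $c_0+\epsilon\le2$, and suppose that
\begin{equation}\label{eq:drift}
\sum_{r<k}h(r/d)\le c_0\sum_{r<k}(1-r/d)\qquad\text{for all }k=0,\dots,d+1 .
\end{equation}
Then $\PP\{Y(h,c_0+\epsilon)\ge y\}\le e^{-\epsilon y/6}$ for all $y\ge0$.
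\end{lemma}

\begin{proof}
Fix $k$, let $r$ be uniform on $\{0,\dots,d\}$, and write $c=c_0+\epsilon$ and $\xi=\xi(k,r)$. As in \eqref{eq:unbiased},
\[
q:=\E\Big[\frac{\min\{r,k\}}d\Big]=\frac1{d+1}\sum_{s<k}\Big(1-\frac sd\Big)\ge\frac k{2(d+1)} .
\]
By \eqref{eq:drift}, $\E\xi\le-\epsilon q$. Since $\xi$ is a difference of two nonnegative terms, $\E\xi^2\le k/(d+1)+c^2q\le6q$. Take $\theta=\epsilon/6$. The inequality $e^x\le1+x+x^2$ for $x\le1$ gives $\E e^{\theta\xi}\le1-\theta\epsilon q+6\theta^2q=1$, so Lemma~\ref{lem:unmask} applies.
\end{proof}

The next lemma turns such a tail bound into a bound on the FDR.

\begin{lemma}\label{lem:fdr}
Let $Q,Y\ge0$ be random variables with $\PP(Y\ge y)\le e^{-\theta y}$ for $y\ge0$, and let $a,b,c\ge0$. Suppose that, whenever $\cR\ne\emptyset$,
\[
|\cR\cap\cH_0|\le cQ+a+Y\qquad\text{and}\qquad b+Q\le\alpha|\cR| .
\]
Then $\FDR\le c\alpha+(a+1/\theta)/K+\PP(0<|\cR|<K)$ for every $K\ge1$. If in addition $b>0$ and $cb\ge a$, then
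\[
\FDR\le\alpha\Big\{c+\frac{e^{-\theta(cb-a)}}{\theta b}\Big\}.
\]
\end{lemma}

\begin{proof}
When $|\cR|\ge K$ we have $\FDP\le c\alpha+(a+Y)/K$, and $\E Y\le1/\theta$. This proves the first claim. For the second, on $\{\cR\ne\emptyset\}$,
\[
\FDP\le\alpha\,\frac{cQ+a+Y}{b+Q}\le\alpha\Big\{c+\frac{(Y+a-cb)_+}b\Big\},
\]
and $\E(Y+a-cb)_+\le\int_{cb-a}^\infty e^{-\theta y}\,dy$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:any}}\label{app:any}

\begin{proof}
Take $h\equiv1$, $c=3$ and $\theta=\log\{(1+\sqrt5)/2\}$, so that $e^\theta+e^{-2\theta}=2$. We verify \eqref{eq:mgf}. Let $(r,r')$ be a uniformly random ordered pair of distinct elements of $\{0,\dots,d\}$, and set
\[
\zeta:=\one\{r<k\}-3\cdot\one\{r'<r,\ r'<k\}.
\]
Then $\xi(k,r)=\E[\zeta\mid r]$. Condition on the unordered pair $\{r,r'\}$. If both elements are at least $k$, then $\zeta=0$. Otherwise $\zeta=1$ when $r<r'$, and $\zeta\le-2$ when $r'<r$, and the two cases are equally likely. Hence $\E e^{\theta\zeta}\le1$, and \eqref{eq:mgf} follows from Jensen's inequality.

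Every reported hypothesis has $Z_i\ge\tau$, so $|\cR\cap\cH_0|\le3D(\tau)+Y(1,3)$. Lemmas~\ref{lem:unmask} and~\ref{lem:fdr}, with $Q=D(\tau)$, $a=0$ and $b=1$, give $\FDR\le\alpha(3+e^{-3\theta}/\theta)$. Since $e^{-3\theta}<0.237$ and $\theta>0.481$, this is at most $3.5\alpha$.
\end{proof}

\subsection{Preliminaries on the worst-first filter}

Let $\pi(p):=\min\{1,p/(1-p)\}$, with $\pi(1)=1$. This function is nondecreasing, and $(1-p)\pi(p)=\min\{p,1-p\}$.

\begin{lemma}\label{lem:filter}
Fix a target score $\rho$, and let $\mathcal X(\rho):=\{i:Z_i\ge\rho\}\setminus\cR(\rho)$ be the set removed so far by the worst-first filter. Then
\[
\sum_{i\in\cR(\rho)}p_i\,\pi(p_i)\le1+\sum_{i\in\mathcal X(\rho)}\min\{p_i,1-p_i\}.
\]
\end{lemma}

\begin{proof}
Number the hypotheses with $Z_i\ge\rho$ as $1,\dots,s$ in the order of their visits. Let $x_u=1$ if a removal takes place at visit $u$, and $x_u=0$ otherwise. Each visit increases $T$ by $1-p_u\in[0,1]$, so the list after visit $u$ has exactly $\lfloor T(Z_u)+1/2\rfloor$ members. Consequently
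\begin{equation}\label{eq:round}
\Big|\sum_{i\le u}(p_i-x_i)\Big|\le\frac12\qquad\text{for all }u\le s .
\end{equation}

Let $\lambda_i$ be the smallest loss fraction removed during visits $i,\dots,s$, with $\lambda_i=1$ if there is no such removal. The sequence $\lambda_i$ is nondecreasing, and it has two further properties.
\begin{itemize}
\item If $i\in\cR(\rho)$, then $i$ was on the list at every removal from visit $i$ onwards. Hence $p_i\le\lambda_i$.
\item If $i$ is removed at visit $u$, then $\lambda_u\le p_i$. Every removal during visits $i,\dots,u-1$ had loss fraction at least $p_i$, because $i$ was on the list. Hence $\lambda_i=\lambda_u\le p_i$.
\end{itemize}
By the second property, $\sum_{u\le s}\pi(\lambda_u)x_u=\sum_{i\in\mathcal X(\rho)}\pi(\lambda_i)$. For each $t$, the set $\{u:\pi(\lambda_u)>t\}$ is an interval of visits, so \eqref{eq:round} gives
\[
\sum_{u\le s}\pi(\lambda_u)(p_u-x_u)=\int_0^1\sum_{u:\,\pi(\lambda_u)>t}(p_u-x_u)\,dt\le1 .
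\]
Rearranging,
\[
\sum_{i\in\cR(\rho)}p_i\,\pi(\lambda_i)\le1+\sum_{i\in\mathcal X(\rho)}(1-p_i)\,\pi(\lambda_i).
\]
Finally, $\pi(\lambda_i)\ge\pi(p_i)$ on the left and $\pi(\lambda_i)\le\pi(p_i)$ on the right.
\end{proof}

\begin{lemma}\label{lem:h}
The function $h_*(p):=\max\big\{1-\kappa p\,\pi(p),\ \kappa\min\{p,1-p\}\big\}$ takes values in $[0,1]$ and satisfies \eqref{eq:drift} with $c_0=\kappa$, for every $d\ge1$.
\end{lemma}

\begin{proof}
The range is clear because $\kappa<2$. Let $g(p):=h_*(p)-\kappa(1-p)$. Then
\[
g(p)=\max\{1-\kappa\phi(p),\ \kappa(2p-1)\}\quad\text{for }p\le1/2,\qquad g(p)=0\quad\text{for }p\ge1/2 .
\]
We must show that $\sum_{r<k}g(r/d)\le0$. If no term is positive, there is nothing to prove. Otherwise let $\ell$ be the largest $r<k$ with $g(r/d)>0$, and put $x=\ell/d$. Since $g(0)=1-\kappa<0$, we have $0<x<1/2$.

The first entry of the maximum minus the second equals $1-\kappa p/(1-p)$, which decreases in $p$. It is positive at $p=x$, because $g(x)>0$ while the second entry is negative there. Thus $g=1-\kappa\phi$ on $[0,x]$, and
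\[
\sum_{r<k}g(r/d)\le\ell+1-\kappa\sum_{r=0}^\ell\phi(r/d).
\]
Let $\bar\phi:=x^{-1}\int_0^x\phi$, so that $\kappa\bar\phi\ge1$ by \eqref{eq:kappa}. The trapezoidal rule overestimates the integral of a convex function. Applying it once with $\ell$ intervals and once with one interval,
\[
\sum_{r=0}^\ell\phi(r/d)=\sum_{r=1}^\ell\frac{\phi((r-1)/d)+\phi(r/d)}2+\frac{\phi(0)+\phi(x)}2\ge(\ell+1)\bar\phi\ge\frac{\ell+1}\kappa .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:sharp}

\begin{proof}
Let $c=\kappa+\epsilon$, which is less than $2$, and suppose that $\cR\ne\emptyset$. By Lemma~\ref{lem:filter} at $\rho=\tau$,
\[
|\cR\cap\cH_0|\le|\cR\cap\cH_0|+\kappa\Big[1+\sum_{i\in\mathcal X(\tau)}\min\{p_i,1-p_i\}-\sum_{i\in\cR}p_i\,\pi(p_i)\Big].
\]
Only hypotheses with $Z_i\ge\tau$ appear on the right. A null contributes at most $h_*(p_i)$, whether it is kept or removed. A non-null contributes at most $\kappa p_i\le cD_i(\tau)$, because $D_i(\tau)=p_i$ when $Z_i\ge\tau$. Therefore
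\[
|\cR\cap\cH_0|\le\kappa+\sum_{i\in\cH_0}h_*(p_i)\one\{Z_i\ge\tau\}+c\sum_{i\notin\cH_0}D_i(\tau)\le cD(\tau)+\kappa+Y(h_*,c).
\]
By Lemmas~\ref{lem:drift} and~\ref{lem:h}, $\PP\{Y(h_*,c)\ge y\}\le e^{-\epsilon y/6}$. Both bounds now follow from Lemma~\ref{lem:fdr} with $Q=D(\tau)$, $a=\kappa$ and $\theta=\epsilon/6$. For \eqref{eq:upper1}, we use that $cb-\kappa\ge b-1\ge0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fix}}\label{app:fix}

\begin{proof}
The function $h(p)=1-p$ satisfies \eqref{eq:drift} with $c_0=1$. By Lemma~\ref{lem:drift}, there is a random variable $Y\ge0$ such that
\begin{equation}\label{eq:envelope}
\sum_{i\in\cH_0}T_i(\rho)\le(1+\epsilon)D(\rho)+Y\quad\text{for all }\rho,\qquad\PP(Y\ge y)\le e^{-\epsilon y/6}.
\end{equation}
Let $Q:=D(\rho)+\sum_{i\in\cR}p_i$. Writing $1=T_i(\rho)+p_i$ for each $i\in\cR\cap\cH_0$ gives $|\cR\cap\cH_0|\le(1+\epsilon)Q+Y$. Apply Lemma~\ref{lem:fdr} with $c=1+\epsilon$ and $a=0$.
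\end{proof}

\section{Proof of the lower bounds}\label{app:lower}

In both constructions, a \emph{perfect non-null} is a non-null with a positive target score and negative decoy scores. It adds one to $T$ once the threshold reaches its target, and it never contributes to $D$.

\subsection{Proof of Theorem~\ref{thm:fail}}\label{app:fail}

\begin{proof}
\textbf{Two kinds of nulls.} Give each hypothesis its own interval of positive scores, called its slot, with the slots disjoint. For a null of kind~A, each score independently is uniform on the slot with probability $f$, and uniform on $(-1,0)$ otherwise. For a null of kind~B, the scores are independent and uniform on the slot. A perfect non-null has its target uniform on its slot and its decoys uniform on $(-1,0)$.

Let $(t,\delta)$ be the contribution of a null to $(T,D)$ at any positive threshold below its slot. If its target lies in the slot, this is also its contribution at the threshold equal to that target. By \eqref{eq:unbiased}, $t$ and $\delta$ have a common mean, which we call $\mu_A$ or $\mu_B$. Put $g:=t-\delta$ and $u:=\delta-\alpha t$, and let $C_A$ or $C_B$ be the covariance of $g$ and $u$.

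For kind~A, exactly one score falls in the slot with probability $(d+1)f+O(f^2)$, and two or more do with probability $O(f^2)$. Given exactly one, $(t,\delta)$ equals $(1,0)$ with probability $1/(d+1)$ and $(0,1/d)$ otherwise. Hence
\[
\mu_A=f+O(f^2),\qquad C_A=-f(\alpha+1/d)+O(f^2).
\]
For kind~B, $(t,\delta)=(1-p,p)$ with $p$ uniform on $\{0,1/d,\dots,1\}$, which has variance $(d+2)/(12d)$. Hence
\[
\mu_B=\frac12,\qquad C_B=-\frac{(1+\alpha)(d+2)}{6d}.
\]
As $f\to0$, the difference $C_A/\mu_A-C_B/\mu_B$ tends to the positive number \eqref{eq:gap}. Fix $f>0$ for which this difference is positive, and let $\mu:=2\mu_A+\mu_B$.

\medskip\noindent
\textbf{The model.} For a large integer $m$, let
\[
N_1:=\lfloor(1-\alpha)\mu_Am/\alpha\rfloor,\qquad N:=\lfloor(1-\alpha)\mu m/\alpha\rfloor .
\]
From the highest slot to the lowest, place $N_1$ perfect non-nulls, $2m$ nulls of kind~A, $m$ nulls of kind~B, $N-N_1$ perfect non-nulls, and $m$ more nulls of kind~A. Number the nulls $1,\dots,4m$ in this order, and set
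\[
G_j:=\sum_{i\le j}g_i,\qquad U_j:=\sum_{i\le j}u_i,\qquad\bar U_j:=U_j-\E U_j .
\]
Note that $|\E U_m-\alpha N_1|\le1$ and $|\E U_{3m}-\alpha N|\le1$, and that each $\E u_i$ is at least a positive constant. Below, $m\to\infty$, and all error terms are uniform over filters and offsets.

Suppose that a positive target score $\rho$ has $j$ null slots and $N'$ non-null slots at or above it. Then $D(\rho)-\alpha T(\rho)=U_j-\alpha N'$. Since $|\cR(\rho)|$ is within one of $T(\rho)$,
\begin{equation}\label{eq:qualify}
\rho\text{ qualifies if }U_j-\alpha N'\le-B-1,\qquad\rho\text{ does not qualify if }U_j-\alpha N'>1 .
\end{equation}

\medskip\noindent
\textbf{A typical event.} Choose $\epsilon\in(0,1]$ so small that $\{1-\alpha(1+\epsilon)\}(\mu+\mu_A)>(1-\alpha)\mu$. Let $\Omega$ be the event that both of the following hold.
\begin{itemize}
\item Over every run of $\ell$ consecutive nulls, for every $\ell$, each of the sums of $t$, $\delta$, $g$ and $u$ is within $\sqrt\ell\log m$ of its mean.
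\item The variable $Y$ in \eqref{eq:envelope} is at most $\log^2m$.
\end{itemize}
Hoeffding's inequality, a union bound and \eqref{eq:envelope} give $\PP(\Omega^c)=o(1/m)$. On $\Omega$, every run of $\ell_0$ consecutive nulls contains a positive target, for some $\ell_0=O(\log^2m)$.

\medskip\noindent
\textbf{Location of the threshold.} Work on $\Omega$, and let $w:=m^{0.6}$. No negative score qualifies. Indeed, for $\rho<0$ we have $D(\rho)\ge D(0)=(\mu+\mu_A)m-o(m)$, so \eqref{eq:envelope} gives
\[
D(\rho)-\alpha T(\rho)\ge\{1-\alpha(1+\epsilon)\}D(\rho)-\alpha N-\log^2m>1 .
\]
Now apply \eqref{eq:qualify} to the positive target scores. Those with $N'=N_1$ qualify if $j\le m-w$, and do not if $j\ge m+w$. Those with $j\ge3n'$, where $n'=m+w/3$, do not qualify, and neither do those with $j=3m$ and $N'\le N-w$. So $\tau$ exists and is of one of two types:
\[
\text{\emph{early}:}\quad N'=N_1,\ |j-m|\le2w;\qquad\qquad\text{\emph{late}:}\quad N-w\le N'\le N,\ 3m\le j\le3m+w .
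\]
If $\bar U_{3m}\le-m^{0.4}$, the last non-null target qualifies, so $\tau$ is late. If $\bar U_{3m}\ge m^{0.4}$, then for $3m\le j\le3m+w$,
\[
U_j-\alpha N'\ge m^{0.4}-1-\sqrt w\log m>1,
\]
so $\tau$ is early. The list has size $\mu_Am/\alpha+O(w)$ in the early case and $\mu m/\alpha+O(w)$ in the late case.

\medskip\noindent
\textbf{The false discovery proportion.} Let $\rho'$ be the next target score below $\tau$. It is positive, it does not qualify, and $D(\rho')\le D(\tau)+\ell_0$. Also $|\cR(\rho')|\ge|\cR|-2$, because $T(\rho')\ge T(\tau)$. Hence
\[
\alpha|\cR|\le D(\tau)+\ell_0+B+2 .
\]
Whatever the filter, the list contains at most $N'$ non-nulls, so $|\cR\cap\cH_0|\ge\sum_{i\le j}t_i-1$. Subtracting,
\[
|\cR\cap\cH_0|-\alpha|\cR|\ge G_j-O(\log^2m).
\]
Here $G_j$ is within $O(m^{0.3}\log m)$ of $G_m$ in the early case, and of $G_{3m}$ in the late case. Moreover $|G_j|\le2\sqrt m\log m$. Dividing by $|\cR|$, we obtain, uniformly on $\Omega$,
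\[
\sqrt m\,(\FDP-\alpha)\ge\frac{\alpha G_m}{\mu_A\sqrt m}\,\one\{\text{early}\}+\frac{\alpha G_{3m}}{\mu\sqrt m}\,\one\{\text{late}\}-o(1).
\]

\medskip\noindent
\textbf{The limit.} By the central limit theorem, $(G_m,G_{3m},\bar U_{3m})/\sqrt m$ converges in law to a centered Gaussian vector $(X,X',W)$ with
\[
\mathrm{Cov}(X,W)=C_A,\qquad\mathrm{Cov}(X',W)=2C_A+C_B,\qquad\sigma^2:=\mathrm{Var}(W)>0 .
\]
In particular, $\PP(|\bar U_{3m}|<m^{0.4})\to0$. The variables $G_m/\sqrt m$ and $G_{3m}/\sqrt m$ are bounded in $L^2$, hence uniformly integrable, and $\sqrt m\,\PP(\Omega^c)\to0$. We may therefore take expectations:
\begin{align*}
\liminf_{m\to\infty}\sqrt m\,(\FDR-\alpha)
&\ge\frac\alpha{\mu_A}\E[X\one\{W>0\}]+\frac\alpha\mu\E[X'\one\{W<0\}]\\
&=\frac\alpha{\sigma\sqrt{2\pi}}\Big(\frac{C_A}{\mu_A}-\frac{2C_A+C_B}\mu\Big)
=\frac{\alpha\mu_B}{\mu\sigma\sqrt{2\pi}}\Big(\frac{C_A}{\mu_A}-\frac{C_B}{\mu_B}\Big)>0 .
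\end{align*}
Any sufficiently large $m$ gives the required model.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:construct}

\begin{proof}
\textbf{The model.} Fix an integer $k$ with $1\le k<d/2$ and a number $\alpha'\in(0,\alpha)$. Define
\[
\Delta:=\sum_{r=0}^{k-1}\Big\{1-\frac rd+\frac{r(r+1)}{d(d-r-1)}\Big\},
\]
and note that $\Delta\ge k/2>\alpha'k$. For a large integer $m$, take $(d+1)m$ nulls. Each has a fixed set of $d+1$ scores, of which $k$ are positive and the others negative. The scores are assigned to the target and the decoys by independent uniform permutations.

The positive scores are arranged in layers $r=0,\dots,k-1$, from the top down. Layer $r$ begins with
\[
M_r:=\Big\lceil\frac{mr}{d-r-1}+m^{2/3}\Big\rceil
\]
non-nulls, which we call absorbers. Each absorber has $r+1$ decoys just above its target, and its other decoys are negative. The layer continues with the $(r+1)$st largest score of every null. Below the last layer come $N:=\lceil m(\Delta/\alpha'-k)\rceil$ perfect non-nulls. Let $\rho_*$ be the lowest of their targets.

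A null has its target in layer $r$ exactly when its rank is $r$. The number $n_r$ of such nulls is binomial with mean $m$. We work on the event that $|n_r-m|\le m^{0.6}$ for all $r<k$, whose probability tends to one.

\medskip\noindent
\textbf{Only absorbers are removed.} The absorbers of layer $r$ have loss fraction $(r+1)/d$. Every other hypothesis visited up to the end of that layer has loss fraction at most $r/d$. So a removal during layer $r$ takes an absorber of that layer whenever one is on the list. This is the case at each visit to an absorber.

By \eqref{eq:round}, the number of removals during layer $r$ is within one of
\[
\frac{(r+1)M_r+rn_r}d=M_r-\frac{d-r-1}d\,m^{2/3}+O(m^{0.6}).
\]
For large $m$, that number of removals is less than $M_r$. Hence the absorbers are not exhausted while the nulls of the layer are visited, and no null is removed. Only $o(m)$ absorbers remain afterwards. A perfect non-null increases $T$ by exactly one and causes no removal. Thus $\cR(\rho_*)$ contains $km+o(m)$ nulls and $N+o(m)$ non-nulls, and
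\[
|\cR(\rho_*)|=m\Delta/\alpha'+o(m).
\]

\medskip\noindent
\textbf{The reported list.} At $\rho_*$, the nulls contribute $m\sum_{r<k}(1-r/d)+o(m)$ to $D$, and the absorbers contribute $\sum_{r<k}M_r(r+1)/d$. Therefore $D(\rho_*)=m\Delta+o(m)$. Since $\alpha'<\alpha$, the score $\rho_*$ qualifies for large $m$, and so $\tau\le\rho_*$.

Below $\rho_*$, no non-null is added, no removed hypothesis returns, and the size of the list does not decrease. The proportion of nulls in $\cR$ is therefore at least that in $\cR(\rho_*)$. It follows that $|\cR|\to\infty$ in probability and
\[
\liminf_{m\to\infty}\FDR\ge\alpha'\,\frac k\Delta .
\]
Finally, let $k=\lfloor xd\rfloor$ with $0<x<1/2$. Then $\Delta/k$ is a Riemann sum that converges to $x^{-1}\int_0^x\phi(p)\,dp$ as $d\to\infty$. Choosing $x$ to approach the maximum in \eqref{eq:kappa}, and $\alpha'$ close to $\alpha$, completes the proof.
\end{proof}

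\end{document}
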